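# A SHORT PROOF OF THE RADIAL SYMMETRY OF $p$-HARMONIC MINIMIZERS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Koski and Onninen proved that, for $1\le p<2$, radial mappings have the least $p$-harmonic energy among homeomorphisms between planar annuli which are fixed on the outer boundary. We derive this from an explicit symmetrization, using one integration by parts, the winding number and Jensen's inequality. We also give a self-contained proof of the full form of their theorem, which covers existence, uniqueness and injectivity of the minimizer. The same symmetrization works in $\mathbb R^n$ when $p\ge n-1$.

## 1. INTRODUCTION

A hyperelastic body is modeled by deformations which minimize a stored energy. Since Ball's work on cavitation [2], a recurring question has been whether a deformation that is optimal among radial ones stays optimal when nonradial competitors are allowed. The model problem concerns mappings between the annuli

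$$\mathbb A=\{x\in\mathbb R^n: r<|x|<R\}\quad\text{and}\quad \mathbb A^*=\{y\in\mathbb R^n: r_*<|y|<R_*\}$$

and the $p$-harmonic energy

$$\mathbb E_p[h]=\int_{\mathbb A}|Dh(x)|^p\,dx ,$$

where $|Dh|$ is the Hilbert–Schmidt norm. We allow $r=0$ and $r_*=0$, with the convention $R/0=\infty$. Except in Sections 1.3 and 4, we work in the plane $\mathbb R^2=\mathbb C$.

For $p\ge2$, radial homeomorphisms give the infimum of the energy even when no boundary values are prescribed [1, 3, 7]. Koski and Onninen [8] found that this fails for $p$ close to $1$. They also proved that it holds for all $1\le p<2$ once the outer boundary is fixed. Our purpose is to give a simpler proof of the latter result.

**1.1. Fixed boundary value problem.** Let $\mathcal H^{1,p}_{\rm Id}$ consist of the orientation preserving homeomorphisms $h$ of $\mathbb A$ onto $\mathbb A^*$ of class $\mathscr W^{1,p}$ such that $|h(x)|\to r_*$ as $|x|\to r$, and which extend continuously to $|x|=R$ with the values $h(x)=R_*x/R$. Its closure in the norm of $\mathscr W^{1,p}$ is denoted by $\overline{\mathcal H}^{1,p}_{\rm Id}$.

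By a *profile* we mean a continuous nondecreasing function $H\colon[r,R]\to[r_*,R_*]$ with $H(R)=R_*$ for which the radial map $H(|x|)\,x/|x|$ lies in $\mathscr W^{1,p}(\mathbb A)$. Profiles are absolutely continuous. The radial maps whose profile satisfies $H(r)=r_*$ form the class $\overline{\mathcal R}^{1,p}$. Those for which $H$ is also strictly increasing form the class $\mathcal R^{1,p}\subset\mathcal H^{1,p}_{\rm Id}$.

The main result is [8, Theorem 1.3].

**Theorem 1.1** (Fixed boundary values). *For all planar annuli and all $1\le p<2$,*

$$\inf_{\mathcal H^{1,p}_{\rm Id}}\mathbb E_p[h]=\inf_{\mathcal R^{1,p}}\mathbb E_p[h]. \tag{1.1}$$

The infimum need not be attained by a homeomorphism. To describe when it is, put $q=p-1$ and

$$V(\alpha)=\frac{(\cos\alpha-\sin\alpha)(\cos\alpha+q\sin\alpha)}{\cos^2\alpha+q\sin^2\alpha}. \tag{1.2}$$

Let $\alpha_a(t)$, $t\ge0$, be the solution of $\alpha'=V(\alpha)$ with $\alpha(0)=a$. The function $\alpha_0$ increases from $0$ to $\pi/4$. Hence

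$$\log m_p(x)=\int_0^{\log x}\tan\alpha_0(t)\,dt \tag{1.3}$$

defines an increasing homeomorphism $m_p$ of $(1,\infty]$ onto itself. The substitution $g=\sin^2\alpha$ shows that this is the function of [8, (2.10)]. The next two theorems assume that

$$p>1\qquad\text{or}\qquad R_*/r_*\le m_1^{-1}(R/r). \tag{1.4}$$

The first is the part of [8, Theorem 1.4] that we need, with an addition for the punctured disk.

**Theorem 1.2** (The radial case). *Let $1\le p<2$ and assume (1.4). Then $\mathbb E_p$ has exactly one minimizer $h_\circ$ in $\overline{\mathcal R}^{1,p}$. It is a homeomorphism if and only if $m_p(R/r)\le R_*/r_*$. If $r=0$, it remains the only minimizer when all profiles are admitted, whatever their value at $0$.*

The second is the full form of the main result, [8, Theorem 1.5].

**Theorem 1.3** (Fixed boundary values). *Let $1\le p<2$ and assume (1.4). Then*

$$\min_{\overline{\mathcal H}^{1,p}_{\rm Id}}\mathbb E_p[h]=\min_{\overline{\mathcal R}^{1,p}}\mathbb E_p[h]=\mathbb E_p[h_\circ],$$

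*and the radial map $h_\circ$ is the only minimizer in $\overline{\mathcal H}^{1,p}_{\rm Id}$. It is a homeomorphism if and only if $m_p(R/r)\le R_*/r_*$.*

**1.2. Symmetrization.** The proof in [8] starts by constructing the radial minimizer, and uses it to bound $\mathbb E_p$ from below by a weighted $1$-energy. The competitor is then made smooth by the diffeomorphic approximation theorems [5, 6]. The weighted energy is estimated, separately for thin and thick targets, through a geometric lemma on closed curves. When (1.4) fails, one passes to inverse mappings. We know of no other proof; the later fixed boundary theorem for weighted energies in [9] builds on this one.

We compare each competitor with a radial map built from that competitor. Write $x=se^{i\theta}$, let $\langle f\rangle(s)=\frac1{2\pi}\int_0^{2\pi}f(se^{i\theta})\,d\theta$, and set

$$G(s)=R_*-\int_s^R\langle|h_s|\rangle(t)\,dt,\qquad H=\max\{r_*,G\},\qquad h^\sharp(x)=H(|x|)\frac{x}{|x|}. \tag{1.5}$$

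Thus $h^\sharp$ moves inward from the outer boundary at the mean radial speed of $h$, and stops when it reaches the hole. We show that $\mathbb E_p[h^\sharp]\le\mathbb E_p[h]$. This proves Theorem 1.1 with no differential equation, no smoothing of homeomorphisms and no division into cases. The complete proof is the first half of Section 3, and it does not use Section 2.

Several ingredients have earlier sources. Sivaloganathan and Spector [10] used a radial symmetrization to lower polyconvex elastic energies; theirs is defined through enclosed volume and differs from (1.5). The length bound (3.2) is used in [8]. The inequality between the two ends of (3.1) is in substance the curve lemma [8, Lemma 3.1], proved there by averaging rotated copies of a curve, taking convex hulls and passing to a limit. Here one Fourier coefficient replaces those steps. The equations (2.1) and the identity (2.3) also appear in [8], in other variables. All of these facts from [8] are proved below.

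**1.3. Higher dimensions.** The definitions of the classes make sense in $\mathbb R^n$. In [8, Section 1.3] it is left open for which $p$ the equality (1.1) holds in $\mathbb R^3$. The symmetrization gives a partial answer, which includes the cavitation range $2\le p<3$.

**Theorem 1.4.** *For annuli in $\mathbb R^n$, $n\ge2$, the equality (1.1) holds whenever $p\ge n-1$. If $r_*=0$, it holds for every $p\ge1$.*

Here $\inf\emptyset=\infty$. We make no claim when $p<n-1$ and $r_*>0$. For $p=2$, $r=0$ and $3\le n\le6$, a stronger result, which allows discontinuous competitors, was obtained by different methods in [4].

## 2. THE RADIAL CASE

This section proves Theorem 1.2. We first solve the radial Euler–Lagrange equation and then use convexity. A dot denotes $d/ds$.

**Lemma 2.1.** *Assume (1.4). There are a radius $R_0\in[r,R)$ and a continuous function $H_\circ$ on $[r,R]$ with the following properties.*

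1. *$H_\circ=r_*$ on $[r,R_0]$, and $H_\circ(R)=R_*$.*
2. *On $(R_0,R]$ the function $H_\circ$ is positive and smooth, and for some smooth $\alpha$ with values in $(0,\pi/2)$,*
$$s\dot H_\circ=H_\circ\tan\alpha,\qquad s\dot\alpha=V(\alpha). \tag{2.1}$$
3. *$R_0>r$ if and only if $R_*/r_*<m_p(R/r)$. In that case $\alpha(s)\to0$ as $s\downarrow R_0$.*

*Proof.* The function $V$ is smooth on $[0,\pi/2)$, and on $[0,\pi/2]$ if $p>1$. It has the sign of $\pi/4-\alpha$. So, for $a$ in this range, $\alpha_a(t)$ exists and lies in $(0,\pi/2)$ for all $t>0$, and it is continuous and increasing in $a$. Put

$$M(a,\tau)=\int_0^\tau\tan\alpha_a(t)\,dt,\qquad T=\log\frac Rr,\qquad T_*=\log\frac{R_*}{r_*}.$$

For $R_0>0$, the functions

$$\alpha(s)=\alpha_a\Big(\log\frac s{R_0}\Big),\qquad H_\circ(s)=R_*\exp\Big(-\int_s^R\tan\alpha(t)\,\frac{dt}t\Big)$$

solve (2.1). They satisfy $H_\circ(R_0)=r_*$ provided that

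$$M\big(a,\log(R/R_0)\big)=T_*. \tag{2.2}$$

*Case 1: $R_*/r_*<m_p(R/r)$.* Take $a=0$ and choose $R_0\in(r,R)$ with $m_p(R/R_0)=R_*/r_*$.

From now on $m_p(R/r)\le R_*/r_*$, and we take $R_0=r$. If $r=0$, then $r_*=0$, and we use $H_\circ(s)=R_*s/R$ and $\alpha=\pi/4$. So let $r>0$.

*Case 2: $T_*\le T$ or $p>1$.* The function $M(\cdot,T)$ is continuous on $[0,\pi/2)$, with $M(0,T)\le T_*$ and $M(\pi/4,T)=T$. If $p>1$, then $V$ is bounded, so $\cos\alpha_{\pi/2}(t)\le Ct$. By monotone convergence we then have $M(a,T)\uparrow M(\pi/2,T)=\infty$ as $a\uparrow\pi/2$. In either situation some $a$ solves (2.2), with $a=\pi/2$ when $r_*=0$.

*Case 3: $T<T_*$ and $p=1$.* By (1.4) we have $m_1(R_*/r_*)\le R/r<\infty$. Hence $r_*>0$, and Case 2 applies with the annuli interchanged. It gives an increasing bijection $S\colon[r_*,R_*]\to[r,R]$ which solves (2.1) with some angle $\beta$. Put $H_\circ=S^{-1}$ and $\alpha=\pi/2-\beta\circ H_\circ$. Then $s\dot H_\circ/H_\circ=\tan\alpha$. Since $V=1-\tan$ for $p=1$, we also get $s\dot\alpha=-(1-\cot\alpha)\tan\alpha=V(\alpha)$. $\square$

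*Proof of Theorem 1.2.* Let $h_\circ=H_\circ(s)e^{i\theta}$ and $W=|Dh_\circ|>0$. Extend $\alpha$ by zero to $(r,R_0]$, so that

$$\xi_\circ:=(\dot H_\circ,H_\circ/s)=W(\sin\alpha,\cos\alpha).$$

Define $P=sW^q\sin\alpha$ and $Q=W^q\cos\alpha>0$. On $(R_0,R)$ we have $W=H_\circ/(s\cos\alpha)$, so (2.1) gives $s\dot W/W=\tan\alpha-1+V(\alpha)\tan\alpha$. Therefore

$$W^{-q}(\dot P-Q)\cos\alpha=V(\alpha)(\cos^2\alpha+q\sin^2\alpha)-(\cos\alpha-\sin\alpha)(\cos\alpha+q\sin\alpha),$$

which vanishes by (1.2). Thus

$$\dot P=Q\ \text{ on }(R_0,R),\qquad P=0\ \text{ on }(r,R_0]. \tag{2.3}$$

By property 3, $P$ is continuous on $(r,R]$. Being nonnegative, nondecreasing and piecewise smooth, it extends to an absolutely continuous function on $[r,R]$. If $r=0$, then $P(0)=0$, because either $R_0>0$ or $H_\circ$ is linear.

The function $sW^p$ equals $\frac d{ds}(PH_\circ)$ on $(R_0,R)$ and $r_*^ps^{1-p}$ on $(r,R_0)$. Both are integrable, so $h_\circ\in\overline{\mathcal R}^{1,p}$. This map is a homeomorphism exactly when $R_0=r$, that is, when $m_p(R/r)\le R_*/r_*$.

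Now let $h$ be a radial map with profile $H$, and assume $H(r)=r_*$ if $r>0$. Write $\xi=(\dot H,H/s)$ and $\eta=H-H_\circ$. Convexity gives

$$s|\xi|^p-s|\xi_\circ|^p\ \ge\ p\,s|\xi_\circ|^{p-2}\,\xi_\circ\cdot(\xi-\xi_\circ)\ =\ p\,(P\dot\eta+Q\eta)\ \ge\ p\,\frac d{ds}(P\eta). \tag{2.4}$$

The last step uses (2.3) and the fact that $\eta\ge0$ on $(r,R_0)$. The product $P\eta$ vanishes at both $r$ and $R$, so integration yields $\mathbb E_p[h]\ge\mathbb E_p[h_\circ]$.

If the energies agree, the first inequality in (2.4) is an equality almost everywhere. This forces $\xi$ to be parallel to $\xi_\circ$, also for $p=1$. Then $\dot HH_\circ=H\dot H_\circ$, so $H/H_\circ$ is constant on $(r,R]$. Its value at $R$ is $1$. $\square$

## 3. FIXED BOUNDARY VALUE PROBLEM

This section proves Theorems 1.1 and 1.3. We use two standard facts about Sobolev maps. They are absolutely continuous on almost every circle and, away from the origin, on almost every ray. Their traces on circles of positive radius depend continuously on the map. Recall also that $|Dh|^2=|h_s|^2+s^{-2}|h_\theta|^2$.

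**Lemma 3.1.** *Let $h\in\overline{\mathcal H}^{1,p}_{\rm Id}$. Then the function $H$ in (1.5), extended to $r$ by continuity, is a profile, and $\mathbb E_p[h^\sharp]\le\mathbb E_p[h]$.*

*Proof.* Let $c=\operatorname{Re}\langle e^{-i\theta}h\rangle$. The boundary condition gives $c(R)=R_*=G(R)$, and $\dot c\le\langle|h_s|\rangle=\dot G$. Hence $G\le c$. Integrating by parts in $\theta$, we find for almost every $s$ that

$$G\le c=\operatorname{Im}\langle e^{-i\theta}h_\theta\rangle\le\langle|h_\theta|\rangle. \tag{3.1}$$

We also have, for almost every $s$,

$$r_*\le\langle|h_\theta|\rangle. \tag{3.2}$$

Indeed, if $h\in\mathcal H^{1,p}_{\rm Id}$, the curve $\theta\mapsto h(se^{i\theta})$ is homotopic in $\mathbb C\setminus\{0\}$ to $R_*e^{i\theta}$. So $\langle h_\theta/h\rangle=i$, and $|h|\ge r_*$ gives (3.2). The bound passes to $\mathscr W^{1,p}$-limits because the means $\langle|h_\theta|\rangle$ converge in $L^1(r,R)$.

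For $H=\max\{r_*,G\}$ we conclude that, almost everywhere,

$$0\le\dot H\le\langle|h_s|\rangle\qquad\text{and}\qquad 0\le H\le\langle|h_\theta|\rangle. \tag{3.3}$$

Jensen's inequality now gives

$$\langle|Dh|^p\rangle\ \ge\ \Big(\langle|h_s|\rangle^2+\frac{\langle|h_\theta|\rangle^2}{s^2}\Big)^{p/2}\ \ge\ \Big(\dot H^2+\frac{H^2}{s^2}\Big)^{p/2}=|Dh^\sharp|^p. \tag{3.4}$$

Multiply by $2\pi s$ and integrate. $\square$

*Proof of Theorem 1.1.* Let $h\in\mathcal H^{1,p}_{\rm Id}$. We have

$$G\le c\le\langle|h|\rangle\to r_*\qquad\text{as } s\downarrow r. \tag{3.5}$$

So $H(r)=r_*$, that is, $h^\sharp\in\overline{\mathcal R}^{1,p}$.

Let $\ell$ be the radial homeomorphism of $\mathbb A$ onto $\mathbb A^*$ with increasing affine profile. Its energy is finite, since $|D\ell|\le C(1+r_*/|x|)$ and $p<2$. Every $f\in\overline{\mathcal R}^{1,p}$ is the $\mathscr W^{1,p}$-limit, as $\varepsilon\downarrow0$, of

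$$(1-\varepsilon)f+\varepsilon\ell\in\mathcal R^{1,p}. \tag{3.6}$$

Hence $\inf_{\mathcal R^{1,p}}\mathbb E_p\le\mathbb E_p[h^\sharp]\le\mathbb E_p[h]$. The opposite inequality between the infima holds because $\mathcal R^{1,p}\subset\mathcal H^{1,p}_{\rm Id}$. $\square$

Uniqueness comes from the case of equality in Lemma 3.1.

**Lemma 3.2.** *If $h\in\overline{\mathcal H}^{1,p}_{\rm Id}$ and $\mathbb E_p[h^\sharp]=\mathbb E_p[h]$, then $h=h^\sharp$.*

*Proof.* By (3.3) and (3.4), $\dot H=\langle|h_s|\rangle$ and $H=\langle|h_\theta|\rangle$ almost everywhere. Let $u=e^{-i\theta}h$, and let $(\sigma,R)$ be the subinterval of $(r,R)$ where $H>r_*$.

On $(\sigma,R)$ we have $G=H=\langle|h_\theta|\rangle$, so both inequalities in (3.1) are equalities. Differentiating the first gives $\operatorname{Re}\langle u_s\rangle=\langle|u_s|\rangle$. Thus $u_s$ is real, and since $u=R_*$ on the outer circle, $u$ is real. The second equality shows that $e^{-i\theta}h_\theta=u_\theta+iu$ is purely imaginary, so $u_\theta=0$. Hence $u=c=H$ for $\sigma<s<R$.

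On $(r,\sigma)$ we have $\langle|u_s|\rangle=\dot H=0$. So the identity $u=H$ continues along almost every ray. $\square$

*Proof of Theorem 1.3.* By (3.6), $h_\circ\in\overline{\mathcal R}^{1,p}\subset\overline{\mathcal H}^{1,p}_{\rm Id}$. Let $h\in\overline{\mathcal H}^{1,p}_{\rm Id}$. If $r>0$, continuity of traces gives $|h|=r_*$ on the inner circle, so (3.5) still holds and $H(r)=r_*$. If $r=0$, Theorem 1.2 requires nothing of $H(0)$. In both cases Theorem 1.2 and Lemma 3.1 give

$$\mathbb E_p[h_\circ]\le\mathbb E_p[h^\sharp]\le\mathbb E_p[h].$$

If $h$ is a minimizer, then $h^\sharp=h_\circ$ by Theorem 1.2 and $h=h^\sharp$ by Lemma 3.2. The criterion for $h_\circ$ to be a homeomorphism is part of Theorem 1.2. $\square$

**Remark 3.3.** The estimate (3.4) holds on almost every circle separately. Hence $h\mapsto h^\sharp$ does not increase $\int_{\mathbb A}\lambda(|x|)|Dh|^p\,dx$ for any weight $\lambda\ge0$ and any $p\ge1$. With $p=2$, this and (3.6) recover the fixed boundary theorem of [9].

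## 4. FIXED BOUNDARY VALUES IN HIGHER DIMENSIONS

*Proof of Theorem 1.4.* If $\mathcal H^{1,p}_{\rm Id}$ is empty, so is $\mathcal R^{1,p}$. Otherwise let $h\in\mathcal H^{1,p}_{\rm Id}$ and write $x=s\omega$ with $\omega\in S^{n-1}$. Let $\langle\cdot\rangle$ denote the mean over $\omega$, and let $D_\omega h$ be the differential of $\omega\mapsto h(s\omega)$. Define $G$, $H$ and $h^\sharp$ by (1.5). Then

$$|Dh|^2=|h_s|^2+\frac{|D_\omega h|^2}{s^2},\qquad |Dh^\sharp|^2=\dot H^2+(n-1)\frac{H^2}{s^2}.$$

Put $c=\langle h\cdot\omega\rangle$. As before, $G\le c\le\langle|h|\rangle$, so $H(r)=r_*$. We claim that $\langle|Dh|^p\rangle\ge|Dh^\sharp|^p$ for almost every $s$.

*The interval where $H>r_*$.* The tangential divergence theorem on the sphere gives

$$(n-1)H\le(n-1)c=\langle\operatorname{div}_\omega h\rangle\le\sqrt{n-1}\,\langle|D_\omega h|\rangle .$$

The claim follows from Jensen's inequality as in (3.4).

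*The interval where $H=r_*$.* Here $\dot H=0$, so there is nothing to prove if $r_*=0$. Let $r_*>0$ and $p\ge n-1$. For almost every $s$, the map $\varphi(\omega)=h(s\omega)/|h(s\omega)|$ is a continuous self-map of $S^{n-1}$ of class $\mathscr W^{1,n-1}$. It is homotopic to the identity, and $|D\varphi|\le|D_\omega h|/r_*$.

The formula $\deg\varphi=\langle\det D\varphi\rangle$ extends from smooth maps to such maps, because mollifying and projecting to the sphere approximates $\varphi$ both uniformly and in $\mathscr W^{1,n-1}$. The inequalities of Hadamard and Hölder then yield

$$1=\langle\det D\varphi\rangle\le\Big\langle\Big(\frac{|D_\omega h|}{r_*\sqrt{n-1}}\Big)^{n-1}\Big\rangle\le\Big\langle\Big(\frac{|D_\omega h|}{r_*\sqrt{n-1}}\Big)^{p}\Big\rangle^{(n-1)/p},$$

which proves the claim.

Thus $h^\sharp\in\overline{\mathcal R}^{1,p}$ and $\mathbb E_p[h^\sharp]\le\mathbb E_p[h]$. Since $r_*/|x|\le|Dh^\sharp|\in L^p(\mathbb A)$, the map $\ell$ again has finite energy, and (3.6) completes the proof. $\square$

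## REFERENCES

1. K. Astala, T. Iwaniec, and G. Martin, *Deformations of annuli with smallest mean distortion*, Arch. Ration. Mech. Anal. **195** (2010), 899–921.
2. J. M. Ball, *Discontinuous equilibrium solutions and cavitation in nonlinear elasticity*, Philos. Trans. R. Soc. Lond. A **306** (1982), 557–611.
3. D. Cuneo, *Mappings between annuli of minimal $p$-harmonic energy*, Ph.D. thesis, Syracuse University, 2017.
4. B. Deng, J. Li, Y. Liu, and X.-N. Ma, *Global minimality and rigidity of the constraint map vortex*, arXiv:2608.24805 (2026).
5. S. Hencl and A. Pratelli, *Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms*, J. Eur. Math. Soc. **20** (2018), 597–656.
6. T. Iwaniec, L. V. Kovalev, and J. Onninen, *Diffeomorphic approximation of Sobolev homeomorphisms*, Arch. Ration. Mech. Anal. **201** (2011), 1047–1067.
7. T. Iwaniec and J. Onninen, *$n$-Harmonic mappings between annuli*, Mem. Amer. Math. Soc. **218** (2012).
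8. A. Koski and J. Onninen, *Radial symmetry of $p$-harmonic minimizers*, Arch. Ration. Mech. Anal. **230** (2018), 321–342. Statement numbers refer to arXiv:1710.01067.
9. A. Koski and J. Onninen, *Radial symmetry of minimizers to the weighted Dirichlet energy*, Proc. Roy. Soc. Edinburgh Sect. A, published online 2020; arXiv:1904.08213.
10. J. Sivaloganathan and S. J. Spector, *On the symmetry of energy-minimising deformations in nonlinear elasticity II: compressible materials*, Arch. Ration. Mech. Anal. **196** (2010), 395–431.
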